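\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Reid}{\mathsf{R}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\RCob}{\widetilde{\mathsf{Cob}}}
\newcommand{\Mod}{\mathsf{grMod}}
\newcommand{\Spc}{\mathrm{Spin}^c}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{The twisted Reidemeister functor and its anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

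\begin{document}

\begin{abstract}
Florens and Massuyeau extended the abelian Reidemeister torsion to a functor on $3$-dimensional cobordisms, defined up to a factor in $\pm G$ where $G$ is the group of coefficients. We generalize this functor to representations in $\GL_n(R)$ over any commutative ring $R$, and we define it without ambiguity on cobordisms carrying a $\Spc$-structure and a homology orientation. We then determine, in terms of $\Spc$-bordism, exactly how much of the ambiguity can be removed \emph{without} these structures. In particular, the functors of Florens and Massuyeau can always be normalized up to sign, and the sign is unavoidable unless $2=0$. Over $\GL_n(\C)$, all ambiguity can be removed if and only if $n$ is even.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction}

Let $\Cob$ denote the Crane--Yetter category of $3$-dimensional cobordisms \cite{CY}. It has one object for each integer $g\geq 0$, represented by a compact connected oriented surface $F_g$ of genus $g$ with one boundary circle and a base point $\star\in\partial F_g$. A morphism $g_-\to g_+$ is a compact connected oriented $3$-manifold $M$, taken up to diffeomorphism relative to the boundary, whose boundary is identified with the union of $-F_{g_-}$, an annulus $S^1\times[-1,1]$ and $F_{g_+}$. Its \emph{degree} is $|M|:=g_+-g_-$. Cobordisms are composed by stacking and tensored by boundary-connected sum. Given a group $\Gamma$, we obtain a monoidal category $\Cob_\Gamma$ by equipping surfaces and cobordisms with compatible homomorphisms $\rho$ from their fundamental groups to $\Gamma$. The segment $I:=\star\times[-1,1]$ serves as the base point of a cobordism.

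Fix a commutative ring $R\neq 0$, an integer $n\geq 1$ and a subgroup $\Gamma\subset \GL_n(R)$, and set $G:=\det\Gamma$. Let $\Mod_R$ be the category of graded $R$-modules and homogeneous linear maps of degree divisible by $n$. Maps are tensored by Koszul's rule $(f\otimes f')(x\otimes x')=(-1)^{|f'||x|}f(x)\otimes f'(x')$. For a subgroup $U\subset R^\times$, let $\Mod_{R,U}$ be the quotient category in which maps are taken up to a factor in $U$.

Florens and Massuyeau \cite{FM} constructed monoidal functors $\Cob_G\to\Mod_{R,\pm G}$ for $n=1$ in two cases: the \emph{Reidemeister functor} when $R$ is a field, and the \emph{Alexander functor} when $G$ is finitely generated free abelian and $R=\Z[G]$. They expected that the ambiguity $\pm G$ could be removed by adding Euler structures and homology orientations. Our first result confirms this for all $R$, $n$ and $\Gamma$. Let $\RCob_\Gamma$ be the category of cobordisms equipped with a representation $\rho$ in $\Gamma$, a relative $\Spc$-structure $\s$ and a homology orientation $\omega$ (see \S\ref{sec:refined}).

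\begin{main}\label{thI}
There is a functor $\Reid:\RCob_\Gamma\to\Mod_R$ which preserves tensor products, sends $(g,\rho)$ to the exterior algebra of $H_1^\rho(F_g,\star)$, and sends a cobordism $M$ to a map of degree $n|M|$. For $h\in H_1(M)$ and $\varepsilon=\pm1$, it satisfies
\begin{equation}\label{eq:equiv}
\Reid(M,\rho,h\cdot\s,\varepsilon\omega)=\varepsilon^n\det\rho(h)\cdot\Reid(M,\rho,\s,\omega).
\end{equation}
For $n=1$, it lifts the Alexander and Reidemeister functors of \cite{FM}.
\end{main}

Our main question is whether the extra structures are needed. A \emph{normalization modulo $U$} is a functor $\Cob_\Gamma\to\Mod_{R,U}$ that agrees with $\Reid$ on objects and sends each $(M,\rho)$ to a unit multiple of $\Reid(M,\rho,\s,\omega)$. It is \emph{monoidal} if it preserves tensor products. It turns out that most of the ambiguity can be removed on $\Cob_\Gamma$ itself.

\begin{main}\label{thII}
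There is a monoidal normalization modulo the subgroup generated by $(-1)^n$ and $G[2]:=\{u\in G\mid u^2=1\}$, whose rescaling factors belong to $\pm G$. In particular, the Alexander and Reidemeister functors of \cite{FM} lift to monoidal functors $\Cob_G\to\Mod_{R,\pm 1}$.
\end{main}

For instance, $\mathrm{SL}_2(R)$-representations give a monoidal functor with no ambiguity at all. To describe all the possibilities, let
$$
j:H_1(\Gamma)\longrightarrow\Omega_3^{\Spc}(B\Gamma)
$$
be the homomorphism sending the class of $\gamma\in\Gamma$ to $S^1\times S^2$, with holonomy $\gamma$ and with the $\Spc$-structure such that $\langle c_1,[S^2]\rangle=2$. Let $K_\Gamma$ be the monoid of connected components of the category $\Cob_\Gamma$. In \S\ref{subsec:kappa} we define a class $\kappa_\Gamma\in H^3\big(K_\Gamma;\Omega_3^{\Spc}(B\Gamma)\big)$ depending only on the group $\Gamma$.

\begin{main}\label{thIII}
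Let $U$ be any subgroup of $R^\times$. A normalization modulo $U$ exists if and only if $(-1)^n\in U$ and there is a homomorphism
$$
\chi:\Omega_3^{\Spc}(B\Gamma)\longrightarrow R^\times/U\quad\text{such that}\quad\chi\circ j=\det \bmod U.
$$
A monoidal normalization modulo $U$ exists if and only if, in addition, $\chi$ can be chosen so that $\chi_*(\kappa_\Gamma)=0$.
\end{main}

Thus, unless $2=0$ in $R$, the lifts of the functors of \cite{FM} given by Theorem~\ref{thII} are optimal. This remains so if one allows arbitrary units as rescaling factors and gives up monoidality. For the general linear group of a field, the criterion becomes arithmetic.

\begin{main}\label{thIV}
Let $R=\F$ be a field and $\Gamma=\GL_n(\F)$. Let $m\leq\infty$ be the number of roots of unity in $\F$ whose order is a power of $2$. A normalization modulo $U$ exists if and only if
$$
(-1)^n\in U\qquad\text{and}\qquad\big(\,m=\infty\ \text{ or }\ -1\in U\cdot(\F^\times)^m\,\big),
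$$
and it can then be chosen monoidal. In particular, all ambiguity can be removed if and only if $\F$ has characteristic $2$, or $n$ is even and $m=\infty$.
\end{main}

So there is an unambiguous functor for $\GL_2(\C)$, but none for $\GL_2(\R)$ or $\GL_3(\C)$.

Let us compare these results with earlier work. The determinant that defines $\Reid$ is Lescop's Alexander function \cite{Le}, used as in \cite{FM}; see also \cite{FMS}. Refining torsions by homology orientations and by Euler or $\Spc$-structures is Turaev's idea \cite{T1,T2}. The Morse-theoretic description that we use is that of Hutchings and Lee \cite{HL}. For refined torsions of sutured manifolds, see \cite{FJR} and, with non-abelian coefficients, \cite{LN}. For $n=1$ and trivial $\Gamma$, one recovers the TQFT of Frohman and Nicas \cite{FN}. Kerler \cite{Ke} related its sign ambiguity to the framing anomaly, and the condition $(-1)^n\in U$ is a form of that phenomenon.

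Two known ways of normalizing numerical torsions underlie our constructions. For knots, twisted Alexander polynomials are normalized by extracting a square root, essentially of a Chern class \cite{Ki,DFJ}. For closed manifolds with coefficients in $\C^\times$, Blanchet, Costantino, Geer and Patureau-Mirand \cite{BCGP} cancel the dependence on the $\Spc$-structure with the quadratic function of Deloup and Massuyeau \cite{DM}. They obtain in this way a TQFT for the abelian torsion, on a category of decorated cobordisms subject to an admissibility condition. More recently, Manion and Rutter \cite{MR} extended the Frohman--Nicas functor, up to sign, to sutured cobordisms, and related a sutured Alexander functor to bordered Floer theory. We stay with the category $\Cob$ of \cite{FM}, and do not treat closed or general sutured surfaces.

The category $\RCob_\Gamma$ is defined in \S\ref{sec:refined}, and Theorem~\ref{thI} is proved in \S\ref{sec:functor}. The facts on bordism that we need are collected in \S\ref{sec:bordism}. In \S\ref{sec:weights} we decide when the dependence on the $\Spc$-structure can be cancelled by a functor with values in an abelian group. Theorems~\ref{thII}, \ref{thIII} and \ref{thIV} are deduced in \S\ref{sec:norm}.

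\medskip\noindent
\textbf{Notation and conventions.}
Manifolds are smooth and oriented. The boundary of a cobordism $M$ consists of the horizontal part $\partial_hM=\partial_-M\cup\partial_+M$ and the vertical annulus $\partial_vM$. Boundary-connected sums are made along vertical disks having $I$ as a side. We write $\overline M$ for $M$ turned upside down with its orientation reversed, and $\mathbf c(f)$ for the mapping cylinder of $f$. Fix a meridian $\alpha$ and a parallel $\beta$ of $F_1$ based at $\star$; they induce loops $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ in $F_g$. Let $\eta:0\to1$ be the solid torus in which $\alpha$ bounds a disk. The monoid of objects of $\Cob_\Gamma$ is free on the objects of genus one.

We denote by $H^\rho$ the homology with coefficients in the local system with fiber $R^n$ and holonomy $\rho$, and by $e_1,\dots,e_n$ the standard basis of $R^n$. For an object $X=(g,\rho)$, the module $H_X:=H_1^\rho(F_g,\star)$ is free on
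$$
\alpha_1\otimes e_1,\dots,\alpha_1\otimes e_n,\ \beta_1\otimes e_1,\dots,\beta_1\otimes e_n,\ \dots,\ \beta_g\otimes e_n.
$$
The wedge $e_X$ of this basis has even degree. Let $\vol_X$ be the linear form on $\Lambda H_X$ that sends $e_X$ to $1$ and vanishes in lower degrees. We identify $\Lambda H_X\otimes\Lambda H_{X'}$ with $\Lambda H_{X\otimes X'}$ by the wedge product.

\section{Refined cobordisms}\label{sec:refined}

In this section, $\Gamma$ is any group.

\subsection{$\Spc$-structures}

The vertical vector field gives $F_g\times\R$ a $\Spc$-structure with determinant bundle $TF_g$. Let $\Spc(M)$ be the set of isomorphism classes of $\Spc$-structures on a cobordism $M$ that are identified with this standard structure along $\partial_hM$. This set is non-empty because $H^3(M,\partial_hM)\simeq H_0(M,\partial_vM)=0$. It is a torsor over
$$
H^2(M,\partial_hM)\simeq H_1(M,\partial_vM)\simeq H_1(M),
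$$
where the last isomorphism holds because the core of $\partial_vM$ is null-homologous. An element $h\in H_1(M)$ acts by tensoring with the dual line bundle.

Gluing defines a map $\Spc(M')\times\Spc(M)\to\Spc(M'\circ M)$. It is equivariant for the surjection $H_1(M')\oplus H_1(M)\to H_1(M'\circ M)$, hence onto. Restriction defines a map $\Spc(M\otimes M')\to\Spc(M)\times\Spc(M')$. It is equivariant for an isomorphism, hence bijective, and its inverse defines $\s\otimes\s'$. We obtain a monoidal category $\Cob^c_\Gamma$ whose morphisms are the triples $(M,\rho,\s)$. We abbreviate $(M,\rho,\s)$ to $M$, and $(M,\rho,h\cdot\s)$ to $h\cdot M$.

\subsection{Morse data}\label{subsec:Morse}

Consider a Morse function $M\to[-1,1]$ which is the vertical coordinate near $\partial M$ and has critical points of indices $1$ and $2$ only. A \emph{Morse datum} $\mu$ consists of a Morse--Smale gradient-like field $v$ for such a function, vertical near $\partial M$, together with a \emph{marking}. A marking is an ordering of the critical points of each index, an orientation of each descending disk, and a path $\gamma_p$ from $I$ to each critical point $p$. Let $a(\mu)$ and $b(\mu)$ be the numbers of critical points of index $1$ and $2$, so that $a(\mu)-b(\mu)=|M|$. The field $v$ builds $M$ from a collar of $\partial_-M$ by attaching $1$-handles, which gives a submanifold $M_1$, and then $2$-handles.

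We use the Reidemeister--Singer theorem in Cerf's form; see \cite{La}, and \cite[\S4]{GK} for manifolds with vertical boundary. It says that Morse data exist, and that any two are related by the following moves and their inverses:
\begin{enumerate}
\item[(a)] a change of marking;
\item[(b)] an isotopy or a handle slide, during which $v$ varies continuously with non-degenerate zeros and the marking is carried along;
\item[(c)] the birth, in a small ball, of a cancelling pair $p,q$ of indices $1,2$.
\end{enumerate}
In (c), we put $p$ and $q$ first in their lists, orient them so that their incidence number is $+1$, and let $\gamma_q$ be $\gamma_p$ followed by the trajectory from $p$ to $q$.

A Morse datum determines a $\Spc$-structure. Let $M^\circ$ be the complement of small balls around the critical points. On $M^\circ$, the field $v$ defines a $\Spc$-structure which is standard along $\partial_hM$ and has $c_1=2(-1)^{\ind p}$ on the sphere around $p$. Twist it by the class in $H^2(M^\circ,\partial_hM)$ dual to the chain $\sum_p(-1)^{\ind p}\gamma_p$. The result has $c_1=0$ on all these spheres, so it extends uniquely to an element $\s_\mu\in\Spc(M)$.

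A \emph{homology orientation} of $M$ is an orientation of $H_1(M,\partial_-M;\R)\oplus H_2(M,\partial_-M;\R)$; the zero space has two orientations. Let $d:C_2\to C_1$ be the real Morse complex of $(M,\partial_-M)$, based by the marking. Choose a basis $k$ of $\ker d$, complete it to a basis $(s,k)$ of $C_2$, and complete $ds$ to a basis $(ds,l)$ of $C_1$. Define $\omega_\mu$ as the orientation given by $(l,k)$, multiplied by the signs of the determinants of $(s,k)$ and $(ds,l)$. It does not depend on these choices.

\begin{lemma}\label{lem:moves}
Moves {\rm(b)} and {\rm(c)} preserve $\s_\mu$ and $\omega_\mu$. Transposing two critical points, or reorienting a descending disk, preserves $\s_\mu$ and reverses $\omega_\mu$. Preceding $\gamma_p$ by a loop $h$ preserves $\omega_\mu$ and acts on $\s_\mu$ by $(-1)^{\ind p}h$.
\end{lemma}

\begin{proof}
The effect of a change of marking is clear from the definitions. During a move (b), the $\Spc$-structure varies continuously, and the bases of $C_1$ and $C_2$ change by elementary matrices. In a move (c), the chain $\gamma_q-\gamma_p$ reduces to an arc in the ball $B$ where the birth takes place. So the two $\Spc$-structures agree outside $B$, and they are equal since $H^2(B,\partial B)=0$. Replacing $s$ by $(q,s)$ shows that $\omega_\mu$ is unchanged.
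\end{proof}

\subsection{Definition of $\RCob_\Gamma$}

Morse data $\mu$ on $M$ and $\mu'$ on $M'$ give a datum $\mu\otimes\mu'$ on $M\otimes M'$. If $M'\circ M$ is defined, they also give a datum $\mu'\circ\mu$, after a small isotopy which restores transversality. In both cases we list the critical points of $\mu$ first. By construction, $\s_{\mu'\circ\mu}=\s_{\mu'}\circ\s_\mu$ and $\s_{\mu\otimes\mu'}=\s_\mu\otimes\s_{\mu'}$. We set
\begin{equation}\label{eq:signs}
\omega_{\mu'}\circ\omega_\mu:=(-1)^{b(\mu')|M|}\,\omega_{\mu'\circ\mu},\qquad
\omega_\mu\otimes\omega_{\mu'}:=(-1)^{a(\mu')|M|}\,\omega_{\mu\otimes\mu'},
\end{equation}
and we require each product to be reversed when one of its factors is.

These products are well defined. Indeed, a move on $\mu$ or $\mu'$ induces the same move on the product, up to moves (b), with one exception. After a birth in $\mu'$, the two new points must be moved past those of $\mu$. This costs the sign $(-1)^{a(\mu)+b(\mu)}=(-1)^{|M|}$, which is compensated by the increase of $a(\mu')$ and $b(\mu')$ in \eqref{eq:signs}. Both products are associative, since $a$, $b$ and the degree are additive. Reordering critical points gives the interchange law with the same Koszul sign as in $\Mod_R$. We thus obtain the category $\RCob_\Gamma$, whose morphisms are the quadruples $(M,\rho,\s,\omega)$.

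\section{The Reidemeister functor $\Reid$}\label{sec:functor}

In this section, $\Gamma\subset\GL_n(R)$.

\subsection{Definition of $\Reid$}

For an object $X$, we set $\Reid(X):=\Lambda H_X$. Let $(M,\rho):X\to Y$ be a morphism with a Morse datum $\mu$, and put
$$
P:=H_1^\rho(M_1,\star),\qquad W:=H_1^\rho(M_1,\partial_-M),\qquad C:=H_2^\rho(M,M_1).
$$
These are free modules, and there are exact sequences
$$
0\to H_X\to P\to W\to0,\qquad C\stackrel{d}{\longrightarrow}P\to H_1^\rho(M,I)\to0.
$$
Transporting $e_1,\dots,e_n$ along the paths $\gamma_p$ gives bases of $W$ and $C$, with one block of $n$ vectors for each critical point. Let $w\in\Lambda P$ be the wedge of lifts of the basis of $W$, and let $r\in\Lambda P$ be the wedge of the images of the basis of $C$. Let $\vol_P$ be the linear form on $\Lambda P$ that sends $e_X\wedge w$ to $1$ and vanishes in lower degrees. Finally, lift the map $H_Y\to H_1^\rho(M,I)$ induced by inclusion to a map $i:H_Y\to P$. We use the same letter for a linear map and its exterior powers.

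The pairing $\vol_Y(-\wedge-)$ is perfect, so a map $Z_\mu:\Lambda H_X\to\Lambda H_Y$ is defined by
\begin{equation}\label{eq:Z}
\vol_Y\big(Z_\mu(x)\wedge y\big)=\vol_P\big(r\wedge x\wedge i(y)\big)\qquad\text{for all }y\in\Lambda H_Y.
\end{equation}
It has degree $n|M|$. It does not depend on $i$, because $r\wedge d(c)=0$ for all $c\in C$. We set
$$
\Reid(M,\rho,h\cdot\s_\mu,\varepsilon\omega_\mu):=\varepsilon^n\det\rho(h)\cdot Z_\mu.
$$

\begin{lemma}
This definition does not depend on $\mu$.
\end{lemma}

\begin{proof}
We compare the effect of each move on $Z_\mu$ with Lemma~\ref{lem:moves}. A transposition or a reorientation multiplies $r$ or $w$ by $(-1)^n$. Preceding $\gamma_p$ by a loop $h$ multiplies $r$ or $w$ by $\det\rho(h)$, according as $\ind p$ is $2$ or $1$. So it multiplies $Z_\mu$ by $\det\rho(h)^{(-1)^{\ind p}}$. A move (b) changes the bases of $C$ and $W$ by block elementary matrices, which have determinant $1$. A birth adds a summand $R^n$ to both $C$ and $P$, on which $d$ is the identity. If $u$ is the wedge of its basis, then $r$ and $w$ become $u\wedge r$ and $u\wedge w$, and \eqref{eq:Z} is unchanged.
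\end{proof}

\subsection{Functoriality and monoidality of $\Reid$}

The datum without critical points on a cylinder gives the identity map. In view of \eqref{eq:signs}, the next two lemmas show that $\Reid$ preserves composition and tensor products. We use primes for the objects attached to $\mu'$, and double primes for those attached to the product datum. We write $a':=a(\mu')$ and $b':=b(\mu')$.

\begin{lemma}
For $M:X\to Y$ and $M':Y\to Y'$, we have $Z_{\mu'\circ\mu}=(-1)^{nb'|M|}\,Z_{\mu'}\circ Z_\mu$.
\end{lemma}

\begin{proof}
Slide the $1$-handles of $M'$ off the $2$-handles of $M$. Then $C''=C\oplus C'$, the module $P''$ contains $P$ with quotient $W'$, and $P''/d(C)=H_1^\rho(M\cup M'_1,I)$. Lift the map $P'\to P''/d(C)$ induced by inclusion to a map $\phi:P'\to P''$. It induces the identity of $W'$, and it sends $H_Y$ into $P$. So we may take
$$
i=\phi|_{H_Y},\qquad i''=\phi\, i',\qquad w''=w\wedge\phi(w').
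$$
By naturality of connecting homomorphisms, $d''$ agrees with $\phi\,d'$ on $C'$ modulo $d(C)$. Hence $r''=r\wedge\phi(r')$. We claim that
\begin{equation}\label{eq:basechange}
\vol_{P'}\big(Z_\mu(x)\wedge t\big)=\vol_{P''}\big(r\wedge x\wedge\phi(t)\big)\qquad\text{for all }t\in\Lambda P'.
\end{equation}
To see this, split $P'=H_Y\oplus W'$ and take $t=u\wedge t'$ with $u\in\Lambda H_Y$ and $t'\in\Lambda W'$ homogeneous. Both sides vanish unless $t'$ has top degree. For $t'=w'$, the claim is \eqref{eq:Z}.

Applying \eqref{eq:basechange} to $t=r'\wedge i'(y)$, we get for homogeneous $x$
\begin{align*}
\vol_{Y'}\big(Z_{\mu'}Z_\mu(x)\wedge y\big)
&=\vol_{P'}\big(r'\wedge Z_\mu(x)\wedge i'(y)\big)\\
&=(-1)^{nb'(|x|+n|M|)}\vol_{P''}\big(r\wedge x\wedge\phi(r')\wedge i''(y)\big)\\
&=(-1)^{nb'|M|}\vol_{P''}\big(r''\wedge x\wedge i''(y)\big).\qedhere
\end{align*}
\end{proof}

\begin{lemma}
For $M:X\to Y$ and $M':X'\to Y'$, we have $Z_{\mu\otimes\mu'}=(-1)^{na'|M|}\,Z_\mu\otimes Z_{\mu'}$.
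\end{lemma}

\begin{proof}
Here $P''=P\oplus P'$, $r''=r\wedge r'$, $w''=w\wedge w'$ and $i''=i\oplus i'$. Let $x,x',y,y'$ be homogeneous, and put $z:=\vol_Y(Z_\mu(x)\wedge y)\cdot\vol_{Y'}(Z_{\mu'}(x')\wedge y')$. Reordering the factors gives
\begin{align*}
\vol_{Y\otimes Y'}\big(Z_{\mu\otimes\mu'}(x\wedge x')\wedge y\wedge y'\big)&=(-1)^{nb'(|x|+|y|)+|x'||y|}\,z,\\
\vol_{Y\otimes Y'}\big(Z_\mu(x)\wedge Z_{\mu'}(x')\wedge y\wedge y'\big)&=(-1)^{(|x'|+n|M'|)|y|}\,z.
\end{align*}
If $z\neq0$, then $|y|\equiv|x|+n|M|$ modulo $2$. Since $a'\equiv b'+|M'|$, the ratio of the two signs is $(-1)^{na'|M|}(-1)^{n|M'||x|}$. The second factor is the Koszul sign.
\end{proof}

\subsection{Relation with torsions}

Suppose that $n=1$. Then $d:C\to P$ is a presentation of $H_1^\rho(M,I)$ of deficiency $g_-+g_+$. For $R=\Z[G]$, the form $\vol_P(r\wedge-)$ is by definition Lescop's Alexander function. For a field $R$, it is the Reidemeister function of \cite{FM} by the determinant formula \cite[Lemma 5.1]{FM}, since the handle complex has the simple homotopy type of $M$. In both cases, \eqref{eq:Z} is the formula by which \cite{FM} define their functor modulo $\pm G$. This completes the proof of Theorem~\ref{thI}.

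\begin{example}
Let $R$ be a field, let $n$ be arbitrary, and let $M:1\to0$ be a knot exterior. Let $\ell$ be a loop in $F_1$ such that $\det(\rho(\ell)-1)\neq0$. The twisted cell complex of $M$ is $C\to P\to R^n$, and the boundaries of the vectors $\ell\otimes e_k\in P$ form a basis of $R^n$. By the definition of the torsion, we have up to $\pm G$
$$
\Reid(M)\big((\ell\otimes e_1)\wedge\cdots\wedge(\ell\otimes e_n)\big)=\det(\rho(\ell)-1)\cdot\tau^\rho(M),
$$
both sides being zero if the complex is not acyclic. So $\Reid$ contains Wada's twisted Alexander invariant \cite{Wa}.
\end{example}

\subsection{Elementary cobordisms}

Call $M$ \emph{ascending} if it has a Morse datum with $b=0$, and \emph{descending} if it has one with $a=0$. Set $\mathbf a:=(\alpha\otimes e_1)\wedge\cdots\wedge(\alpha\otimes e_n)$.

\begin{lemma}\label{lem:elementary}
For any representations, we have up to units
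$$
\Reid(\mathbf c(f))=\Lambda f_*,\qquad\Reid(\eta)(1)=\mathbf a,\qquad\Reid(\overline\eta)(x)=\vol(\mathbf a\wedge x).
$$
The map $\Reid(M)$ is split injective if $M$ is ascending, and split surjective if $M$ is descending.
\end{lemma}

\begin{proof}
For $\mathbf c(f)$, we have $P=H_X$, $r=1$ and $i=f_*^{-1}$. For $\eta$, we have $r=1$, and $i$ kills $\alpha\otimes R^n$ and maps $\beta\otimes R^n$ isomorphically onto $P$. For $\overline\eta$, we have $P=H_X$, and $r$ is a unit multiple of $\mathbf a$. The formulas follow from \eqref{eq:Z}. An ascending cobordism is a composition of mapping cylinders and of cobordisms $\eta\otimes\Id$. The same holds for descending cobordisms with $\overline\eta\otimes\Id$.
\end{proof}

\section{Bordism of cobordisms}\label{sec:bordism}

In this section and the next one, $\Gamma$ is any group and $\Omega(\Gamma):=\Omega_3^{\Spc}(B\Gamma)$.

\subsection{The group $\Omega(\Gamma)$}

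The next lemma is known; see \cite{BG} for cyclic $2$-groups. We include a proof, which uses a form of the quadratic function of \cite{DM}.

\begin{lemma}\label{lem:Omega}
The sequence $0\to H_1(\Gamma)\stackrel{j}{\to}\Omega(\Gamma)\to H_3(\Gamma)\to0$ is exact. If $\Gamma$ is cyclic of even order $m$ with generator $\gamma$, then some $z\in\Omega(\Gamma)$ maps to a generator of $H_3(\Gamma)\simeq\Z/m$ and satisfies $mz=j(\gamma^{m/2})$.
\end{lemma}

\begin{proof}
The $\Spc$-bordism groups of a point in degrees $0,1,2,3$ are $\Z,0,\Z,0$. In degree $2$, a generator is $S^2$ with $c_1=2$. The Atiyah--Hirzebruch spectral sequence gives the exact sequence, except for the injectivity of $j$. It also gives $\Omega_3^{\Spc}(\C P^\infty)=0$.

Let $\varphi:\Gamma\to\R/\Z$ be a character. A closed $\Spc$ $3$-manifold $N$ over $B\Gamma$ then carries a flat Hermitian line bundle. By the above, $N$ bounds a $\Spc$ $4$-manifold $(V,\mathfrak t)$ over which this bundle extends. Extend the connection, keeping it flat near $N$, and let $\Theta$ be its Chern form. Set
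$$
q_\varphi(N):=\frac12\int_V\Theta\wedge\big(\Theta+c_1(\mathfrak t)\big)\ \in\R/\Z.
$$
On a closed $4$-manifold the class $c_1(\mathfrak t)$ is characteristic, so $q_\varphi(N)$ is independent of the choices. It vanishes if $N$ bounds over $B\Gamma$. Hence $q_\varphi$ is a homomorphism $\Omega(\Gamma)\to\R/\Z$. Taking $V=D^2\times S^2$ gives $q_\varphi\circ j=\pm\varphi$. Characters separate the elements of $H_1(\Gamma)$, so $j$ is injective.

For the second statement, let $V$ be the disk bundle over $S^2$ with Euler number $m$. Give it the $\Spc$-structure with $c_1=0$ and the line bundle of degree $1$. On the lens space $\partial V$, this bundle has a flat connection with injective holonomy $\varphi$. Identify $\pi_1(\partial V)$ with $\Gamma$ and let $z:=[\partial V]$. Then $z$ maps to a generator of $H_3(\Gamma)$, and $q_\varphi(z)=1/(2m)$. So $mz=j(\gamma')$ for some $\gamma'$ with $\varphi(\gamma')=1/2$, that is, $\gamma'=\gamma^{m/2}$.
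\end{proof}

\subsection{The difference of two cobordisms}

Let $M,M':X\to Y$ be morphisms of $\Cob^c_\Gamma$. Their $\Spc$-structures are identified along the horizontal boundary. They are also isomorphic on the vertical annulus relative to its boundary, since both have $c_1=0$ on the whole boundary. So they glue to a $\Spc$-structure on the closed manifold $M\cup_\partial(-M')$. Another isomorphism on the annulus changes the result by a multiple of the core circle, which is null-homologous. The representations glue too, and we obtain a class
$$
\langle M,M'\rangle:=[M\cup_\partial(-M')]\in\Omega(\Gamma).
$$

\begin{lemma}\label{lem:difference}
We have $\langle M,M'\rangle+\langle M',M''\rangle=\langle M,M''\rangle$ and $\langle h\cdot M,M\rangle=j(\rho(h))$. The class $\langle M,M'\rangle$ is unchanged when $M$ and $M'$ are composed or tensored, on either side, with the same morphism.
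\end{lemma}

\begin{proof}
For the first identity, glue $M\times[0,1]$, $M'\times[0,1]$ and $M''\times[0,1]$ to the product of $\partial M$ with a hexagon, along alternate sides. In particular, $\langle M,M\rangle=0$.

For the second one, let $N:=M\cup_\partial(-M)$ and represent $h$ by a knot. Remove from $N\times[0,1]$ a tubular neighborhood of $h\times\{1/2\}$, and twist the $\Spc$-structure by the line bundle dual to $h\times[1/2,1]$. This bordism shows that acting by $h$ adds $j(\rho(h))$ to the class of $N$.

Finally, suppose that a cobordism $Q$ is glued to both $M$ and $M'$ along a subsurface $S$ of their common boundary. The required bordism is obtained from $(M\cup_\partial(-M'))\times[0,1]$ by attaching $Q\times[-1,1]$ along a bicollar of $S$.
\end{proof}

\section{Weights}\label{sec:weights}

Let $\delta:\Gamma\to A$ be a homomorphism to an abelian group, written additively in this section. A \emph{$\delta$-weight} is a functor $\psi:\Cob^c_\Gamma\to A$ such that
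$$
\psi(h\cdot M)=\psi(M)+\delta(\rho(h))\qquad\text{for all }h\in H_1(M).
$$
It is \emph{monoidal} if $\psi(M\otimes M')=\psi(M)+\psi(M')$. Weights can be added, pulled back along homomorphisms to $\Gamma$, and pushed forward along homomorphisms from $A$.

\subsection{The class $\kappa_\Gamma$}\label{subsec:kappa}

Every morphism $M$ has a counterpart $\overline M$ in the opposite direction. So we can choose a base object in each component of $\Cob_\Gamma^c$ and, for each object $X$, a morphism $L_X:O_X\to X$ from the base object $O_X$ of its component. For $M:X\to Y$, set
$$
\Phi(M):=\langle M\circ L_X,L_Y\rangle\in\Omega(\Gamma).
$$
By Lemma~\ref{lem:difference}, $\Phi$ is a $j$-weight, and $\langle M,M'\rangle=\Phi(M)-\Phi(M')$ for parallel morphisms.

Put $\theta(X,X'):=\Phi(L_X\otimes L_{X'})$. For $M:X\to Y$ and $M':X'\to Y'$, the same lemma gives
$$
\big\langle(M\circ L_X)\otimes(M'\circ L_{X'}),\,L_Y\otimes L_{Y'}\big\rangle=\Phi(M)+\Phi(M'),
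$$
which can be rewritten as
\begin{equation}\label{eq:theta}
\Phi(M\otimes M')-\Phi(M)-\Phi(M')=\theta(Y,Y')-\theta(X,X').
\end{equation}
Regard $\theta$ as a $2$-cochain on the monoid of objects, with trivial action on the coefficients. Expanding $\Phi(M\otimes M'\otimes M'')$ in two ways shows that its coboundary $\partial\theta$ depends only on the components of its three arguments. So $\partial\theta$ is a $3$-cocycle on $K_\Gamma$, and we define $\kappa_\Gamma$ to be its class. Other choices change $\Phi(M)$ by a term $u(Y)-u(X)$. By \eqref{eq:theta}, they change $\theta$ by a coboundary plus a cochain on $K_\Gamma$, so they do not change $\kappa_\Gamma$.

\begin{example}\label{ex:cyclic}
Suppose that every finitely generated subgroup of $\Gamma$ is cyclic. Then every representation of $\pi_1(F_1)$ kills a primitive homology class, so it extends over a solid torus. Hence every object receives a morphism from $0$. So $K_\Gamma$ is trivial and $\kappa_\Gamma=0$.
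\end{example}

\begin{proposition}\label{prop:weights}
A $\delta$-weight exists if and only if $\delta=\chi\circ j$ for some homomorphism $\chi:\Omega(\Gamma)\to A$. A monoidal $\delta$-weight exists if and only if $\chi$ can moreover be chosen so that $\chi_*(\kappa_\Gamma)=0$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:weights}}

Given $\chi$, the functor $\chi\Phi$ is a $\delta$-weight. If $\chi_*(\kappa_\Gamma)=0$, there is a $2$-cochain $\lambda$ on $K_\Gamma$ such that $\chi\theta-\lambda$ is a cocycle on the monoid of objects. This monoid is free, so its central extensions split. Hence there is a function $u$ on objects such that
$$
\chi\theta(X,X')-\lambda(X,X')=u(X)+u(X')-u(X\otimes X').
$$
By \eqref{eq:theta}, the $\delta$-weight $\psi(M):=\chi\Phi(M)+u(Y)-u(X)$ is monoidal.

The converse rests on the following lemma.

\begin{lemma}\label{lem:bordant}
Let $\psi$ be a $\delta$-weight. If $\langle M,M'\rangle=0$, then $\psi(M)=\psi(M')$.
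\end{lemma}

\begin{proof}
Let $\Delta:=\{(j(h),\delta(h))\mid h\in H_1(\Gamma)\}\subset\Omega(\Gamma)\times A$. For parallel morphisms of $\Cob_\Gamma$, write $M\approx M'$ if
$$
\big(\langle M,M'\rangle,\ \psi(M)-\psi(M')\big)\in\Delta.
$$
This condition is independent of the $\Spc$-structures chosen on $M$ and $M'$. By Lemma~\ref{lem:difference}, it is an equivalence relation, and $Q\circ M\approx Q\circ M'$ holds if and only if $M\approx M'$.

\emph{Step 1: surgeries.} Let $M'$ be obtained from $M:X\to Y$ by surgery on a framed knot, the representations being the same on the knot exterior and trivial on both solid tori. Joining the knot to the bottom of $M$ by an arc, we can write
$$
M=Q\circ(\eta\otimes\Id_X),\qquad M'=Q\circ(\eta'\otimes\Id_X).
$$
Here $\eta'$ is the solid torus in which $\beta$ bounds a disk, and $\eta,\eta'$ carry trivial representations. Let $Q_0:1\to0$ be the solid torus in which a curve of class $\alpha+\beta$ bounds a disk. Then $Q_0\circ\eta=Q_0\circ\eta'=\Id_0$. Cancelling $Q_0\otimes\Id_X$ gives $\eta\otimes\Id_X\approx\eta'\otimes\Id_X$. Hence $M\approx M'$.

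\emph{Step 2: connected sums.} Let $S_\gamma:0\to0$ be the punctured $S^1\times S^2$ with holonomy $\gamma$. In $S_\gamma\circ S_\gamma$, a knot running once through each $1$-handle, in opposite directions, has trivial holonomy. Surgery on it cancels one handle and gives $S_\gamma$. By Step 1 and cancellation, $S_\gamma\otimes\Id_X\approx\Id_X$. So connected sum with $S_\gamma$ preserves the class of any morphism.

\emph{Step 3: bordisms.} If $\langle M,M'\rangle=0$, there is a connected $4$-dimensional bordism over $B\Gamma$ from $M$ to $M'$ which is a product along the boundary. Decompose it into handles of indices $1$, $2$ and $3$, in this order. The $1$-handles add summands $S_\gamma$ to $M$. Seen from the other end, the $3$-handles add such summands to $M'$. The $2$-handles perform surgeries as in Step 1. So $M\approx M'$, that is, $(0,\psi(M)-\psi(M'))\in\Delta$. Since $j$ is injective, $\psi(M)=\psi(M')$.
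\end{proof}

Now let $\psi$ be a $\delta$-weight. The map $N\mapsto\langle N,\Id_0\rangle$ is a monoid homomorphism from the endomorphisms of $0$ to $\Omega(\Gamma)$. It is onto, since every bordism class has a connected representative. By Lemma~\ref{lem:bordant}, there is a homomorphism $\chi$ such that $\psi(N)=\chi\langle N,\Id_0\rangle$. Comparing $S_\gamma$ with $h\cdot S_\gamma$, where $h$ generates $H_1(S_\gamma)$, gives $\chi\circ j=\delta$.

Suppose moreover that $\psi$ is monoidal. Given parallel morphisms $M$ and $M'$, choose $N$ with $\langle N,\Id_0\rangle=\langle M,M'\rangle$. Then $\langle M,N\otimes M'\rangle=0$, so Lemma~\ref{lem:bordant} gives $\psi(M)-\psi(M')=\chi\langle M,M'\rangle$. Setting $u(X):=\psi(L_X)$, we obtain
$$
\chi\theta(X,X')=u(X)+u(X')-u(X\otimes X')+u(O_X\otimes O_{X'}).
$$
The last term is a cochain on $K_\Gamma$, so $\chi_*(\kappa_\Gamma)=0$. \qed

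\subsection{Half of the Chern class}

For abelian groups, there is a direct construction.

\begin{lemma}\label{lem:half}
Let $G$ be an abelian group and let $\delta:G\to G/G[2]$ be the projection. There is a monoidal $\delta$-weight.
\end{lemma}

\begin{proof}
Fix trivializations of $TF_0$ and $TF_1$. Up to homotopy, each $TF_g$ has a unique trivialization restricting to the chosen one on each summand $F_1$. A morphism $M$ of $\Cob^c_G$ then has a relative Chern class in $H^2(M,\partial_hM)\simeq H_1(M)$. Let $c(M)\in G$ be its image under $\rho$. Then $c$ is additive under composition and tensor product, and
$$
c(h\cdot M)=c(M)+2\rho(h).
$$
Closed $3$-manifolds are spin, so $c(N)\in2G$ for every $N:0\to0$.

Suppose first that $G=\Z/2$. By Example~\ref{ex:cyclic}, we can choose morphisms $L_X:0\to X$. Put $u(X):=c(L_X)$. For $M:X\to Y$, the functor $c$ vanishes on $\overline{L_Y}\circ M\circ L_X$ and on $\overline{L_Y}\circ L_Y$. Hence $c(M)=u(Y)-u(X)$. It follows that $u$ is additive under $\otimes$ and vanishes on trivial representations.

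For general $G$, choose a basis of the $\Z/2$-vector space $G/2G$ and apply this to each coordinate. For a given object, only finitely many coordinates of the representation are non-trivial. So we get an additive function $\bar u$ from objects to $G/2G$ such that $c(M)\equiv\bar u(Y)-\bar u(X)$. The monoid of objects being free, $\bar u$ lifts to an additive function $u$ with values in $G$. Then $c(M)-u(Y)+u(X)$ belongs to $2G$. Its half is a well-defined element of $G/G[2]$, and this is the required weight.
\end{proof}

\section{Normalizations of $\Reid$}\label{sec:norm}

We return to $\Gamma\subset\GL_n(R)$. Let $A:=R^\times/U$, written multiplicatively, and let $\delta:\Gamma\to A$ be induced by the determinant.

\subsection{The sign}

\begin{lemma}\label{lem:sign}
If a normalization $\Reid'$ modulo $U$ exists, then $(-1)^n\in U$.
\end{lemma}

\begin{proof}
We use trivial representations only. By Lemma~\ref{lem:elementary}, $\Reid'(\mathbf c(f))=s(f)\cdot\Lambda f_*$ for a unique $s(f)\in A$, and $s$ is a homomorphism on the mapping class group of $F_3$. This group is perfect (see \cite{Ko}), so $s$ is trivial.

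Let $t$ be the Dehn twist along $\beta_1$ in $F_3$, with the direction such that $t_*^{\pm1}(\alpha_1)=\alpha_1\pm\beta_1$. The curves $t^{\pm1}(\alpha_1)$ meet $\alpha_1$ once, so
$$
(\overline\eta\otimes\Id_2)\circ\mathbf c(t^{\pm1})\circ(\eta\otimes\Id_2)=\Id_2.
$$
Apply $\Reid'$ to the left-hand side and evaluate on $1\in\Lambda^0$. By Lemma~\ref{lem:elementary}, the result modulo $U$ is
$$
u\cdot\vol\Big(\mathbf a\wedge\bigwedge_{k=1}^n(\alpha\pm\beta)\otimes e_k\Big)=u\cdot(\pm1)^n,
$$
for a unit $u$ independent of the sign. Both values belong to $U$, hence so does $(-1)^n$.
\end{proof}

\subsection{Normalizations and weights}

Assume that $(-1)^n\in U$. By \eqref{eq:equiv}, $\Reid$ induces a monoidal functor $\Cob^c_\Gamma\to\Mod_{R,U}$.

\begin{lemma}\label{lem:norm}
A normalization modulo $U$ exists if and only if a $\delta$-weight exists. The same holds for monoidal normalizations and monoidal weights.
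\end{lemma}

\begin{proof}
If $\psi$ is a $\delta$-weight, then $\psi(M)^{-1}\Reid(M)$ does not depend on the $\Spc$-structure by \eqref{eq:equiv}. So it is a normalization, which is monoidal if $\psi$ is.

Conversely, let $\Reid'$ be a normalization. We cannot simply divide $\Reid$ by $\Reid'$, because $\Reid(M)$ may vanish. Call $M$ \emph{unimodular} if the matrix entries of $\Reid(M)$ generate the unit ideal. For such $M$, there is a unique $\psi_0(M)\in A$ with $\Reid(M)=\psi_0(M)\,\Reid'(M)$. It transforms like a $\delta$-weight under the action of $H_1(M)$, it is trivial on identities, and
\begin{equation}\label{eq:partial}
\psi_0(M'\circ M)=\psi_0(M')\,\psi_0(M)\quad\text{if $M$, $M'$ and $M'\circ M$ are unimodular.}
\end{equation}
By Lemma~\ref{lem:elementary}, ascending and descending cobordisms are unimodular. So is $E\circ D$ when $D$ is descending and $E$ is ascending, since $\Reid(E\circ D)$ is then a split surjection onto a non-zero free module followed by a split injection.

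Any morphism of $\Cob^c_\Gamma$ has a Heegaard splitting $M=D\circ E$, with $E$ ascending and $D$ descending. Set
$$
\psi(M):=\psi_0(D)\,\psi_0(E).
$$
This does not depend on how the $\Spc$-structure of $M$ is decomposed. Indeed, two decompositions differ by an element of the kernel of $H_1(D)\oplus H_1(E)\to H_1(M)$, on which $\det\rho$ is trivial. By the Reidemeister--Singer theorem, two splittings are related by isotopies, stabilizations and reparametrizations of the middle surface. The last two operations replace $(D,E)$ by $(D\circ D_0,E_0\circ E)$, where $D_0$ is descending, $E_0$ is ascending and $D_0\circ E_0=\Id$. They preserve $\psi(M)$ by \eqref{eq:partial}. So $\psi$ is well defined, and it transforms like a $\delta$-weight.

Let $M=D\circ E$ and $M'=D'\circ E'$ be composable, and choose a splitting $E'\circ D=D''\circ E''$. Since $E'\circ D$ is unimodular, \eqref{eq:partial} gives $\psi_0(E')\,\psi_0(D)=\psi_0(D'')\,\psi_0(E'')$. Now $M'\circ M=(D'\circ D'')\circ(E''\circ E)$ is a Heegaard splitting, so $\psi(M'\circ M)=\psi(M')\,\psi(M)$. Thus $\psi$ is a $\delta$-weight. Finally, a tensor product of splittings is a splitting, so $\psi$ is monoidal if $\Reid'$ is.
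\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thII}]
Pull back the weight of Lemma~\ref{lem:half} along $\det:\Gamma\to G$, and divide $\Reid$ by it as in Lemma~\ref{lem:norm}. In the cases considered in \cite{FM}, the ring $R$ is an integral domain, so $G[2]\subset\{\pm1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thIII}]
Combine Lemma~\ref{lem:sign}, Lemma~\ref{lem:norm} and Proposition~\ref{prop:weights}.
\end{proof}

By Theorem~\ref{thIII} and Lemma~\ref{lem:Omega}, a normalization modulo $U$ can exist only if
\begin{equation}\label{eq:cyclic}
\det(\gamma)^{k/2}\in U\cdot(R^\times)^k\qquad\text{for every $\gamma\in\Gamma$ of even order $k$.}
\end{equation}
Indeed, the class $z$ of the subgroup generated by $\gamma$ satisfies $\chi(z)^k=\delta(\gamma)^{k/2}$.

\begin{proof}[Proof of Theorem~\ref{thIV}]
Let $T$ be the $2$-primary torsion subgroup of $\F^\times$, which has order $m$. If $m=1$, then $-1=1$ in $\F$. If $1<m<\infty$, apply \eqref{eq:cyclic} to $\gamma=\operatorname{diag}(\zeta,1,\dots,1)$ with $\zeta$ a generator of $T$; this gives $-1\in U\cdot(\F^\times)^m$. Together with Lemma~\ref{lem:sign}, this shows that the conditions are necessary.

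Conversely, assume that they hold. The subgroup $T$ is either divisible, or finite and pure. So $\F^\times=T\times T'$ for some subgroup $T'$, and $T'[2]$ is trivial. Lemma~\ref{lem:half} gives a monoidal weight for $T'\to A$.

We claim that $T\to A$ factors through $j:T\to\Omega(T)$. This is trivial if $m=1$. If $m=\infty$, then $T$ is divisible, so the injection $j$ has a retraction. Otherwise, by Lemma~\ref{lem:Omega}, $\Omega(T)$ is obtained from $T$ by adjoining a generator $z$ with the single relation $mz=j(-1)$. We can then send $z$ to an $m$-th root of $-1$ in $A$. This proves the claim. By Proposition~\ref{prop:weights} and Example~\ref{ex:cyclic}, there is a monoidal weight for $T\to A$.

Pull these two weights back along the two components of $\det:\Gamma\to T\times T'$ and multiply them. The result is a monoidal $\delta$-weight, and Lemma~\ref{lem:norm} applies. For the last assertion of the theorem, note that $-1$ is not an $m$-th power in $\F$ when $1<m<\infty$.
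\end{proof}

\begin{example}
The subgroup $G[2]$ cannot be omitted from Theorem~\ref{thII}, even if a sign ambiguity is allowed. Let $n=1$, $G=\{1,t\}$ and $R=\Z[G]$, so that $R^\times=\pm G$ has exponent $2$. If a normalization modulo $U$ exists, then $-1\in U$ by Lemma~\ref{lem:sign} and $t\in U$ by \eqref{eq:cyclic}. So in this case the ambiguity $\pm G$ cannot be reduced at all.
\end{example}

\begin{thebibliography}{BCGP}

\bibitem[BG]{BG} A. Bahri, P. Gilkey, \emph{The eta invariant, $\mathrm{Pin}^c$ bordism, and equivariant $\mathrm{Spin}^c$ bordism for cyclic $2$-groups}, Pacific J. Math. 128 (1987).

\bibitem[BCGP]{BCGP} C. Blanchet, F. Costantino, N. Geer, B. Patureau-Mirand, \emph{Non semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants}, Adv. Math. 301 (2016); arXiv:1404.7289.

\bibitem[CY]{CY} L. Crane, D. Yetter, \emph{On algebraic structures implicit in topological quantum field theories}, J. Knot Theory Ramifications 8 (1999).

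\bibitem[DM]{DM} F. Deloup, G. Massuyeau, \emph{Quadratic functions and complex spin structures on three-manifolds}, Topology 44 (2005).

\bibitem[DFJ]{DFJ} N. Dunfield, S. Friedl, N. Jackson, \emph{Twisted Alexander polynomials of hyperbolic knots}, Exp. Math. 21 (2012); arXiv:1108.3045.

\bibitem[FM]{FM} V. Florens, G. Massuyeau, \emph{A functorial extension of the abelian Reidemeister torsions of three-manifolds}, Enseign. Math. 61 (2015); arXiv:1403.4050.

\bibitem[FMS]{FMS} V. Florens, G. Massuyeau, J. Serrano de Rodrigo, \emph{A functorial extension of the Magnus representation to the category of three-dimensional cobordisms}, arXiv:1604.06905.

\bibitem[FJR]{FJR} S. Friedl, A. Juh\'asz, J. Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. 4 (2011).

\bibitem[FN]{FN} C. Frohman, A. Nicas, \emph{The Alexander polynomial via topological quantum field theory}, in: Differential geometry, global analysis, and topology (Halifax, 1990), CMS Conf. Proc. 12.

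\bibitem[GK]{GK} D. Gay, R. Kirby, \emph{Indefinite Morse $2$-functions: broken fibrations and generalizations}, Geom. Topol. 19 (2015).

\bibitem[HL]{HL} M. Hutchings, Y.-J. Lee, \emph{Circle-valued Morse theory and Reidemeister torsion}, Geom. Topol. 3 (1999).

\bibitem[Ke]{Ke} T. Kerler, \emph{Homology TQFT's and the Alexander--Reidemeister invariant of $3$-manifolds via Hopf algebras and skein theory}, Canad. J. Math. 55 (2003); arXiv:math/0008204.

\bibitem[Ki]{Ki} T. Kitayama, \emph{Normalization of twisted Alexander invariants}, arXiv:0705.2371.

\bibitem[Ko]{Ko} M. Korkmaz, \emph{Low-dimensional homology groups of mapping class groups: a survey}, Turkish J. Math. 26 (2002).

\bibitem[La]{La} F. Laudenbach, \emph{A proof of Reidemeister--Singer's theorem by Cerf's methods}, Ann. Fac. Sci. Toulouse Math. 23 (2014).

\bibitem[Le]{Le} C. Lescop, \emph{A sum formula for the Casson--Walker invariant}, Invent. Math. 133 (1998).

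\bibitem[LN]{LN} D. L\'opez Neumann, \emph{Twisting Kuperberg invariants via Fox calculus and Reidemeister torsion}, arXiv:1911.02925.

\bibitem[MR]{MR} A. Manion, E. Rutter, \emph{A symmetric monoidal Frohman--Nicas TQFT for sutured manifolds}, arXiv:2602.13552.

\bibitem[T1]{T1} V. Turaev, \emph{Reidemeister torsion in knot theory}, Russian Math. Surveys 41 (1986).

\bibitem[T2]{T2} V. Turaev, \emph{Torsion invariants of $\mathrm{Spin}^c$-structures on $3$-manifolds}, Math. Res. Lett. 4 (1997).

\bibitem[Wa]{Wa} M. Wada, \emph{Twisted Alexander polynomial for finitely presentable groups}, Topology 33 (1994).

\end{thebibliography}

\end{document}
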